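\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\ep}{\varepsilon}
\newcommand{\ka}{\kappa}
\newcommand{\cA}{\mathcal A}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cW}{\mathcal W}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}

\begin{document}
\title{Order-uniform patterns and the sharp splitting time of higher-order lumps of the Kadomtsev--Petviashvili I equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Large-time patterns of higher-order lumps of the Kadomtsev--Petviashvili I equation are determined uniformly in the order of the solution and on the whole plane. We treat the three families associated with the Yablonskii--Vorob'ev, generalized Okamoto and generalized Hermite polynomials. If $n$ is the largest index of the solution, we prove that it consists of separated fundamental lumps as soon as $|t|\ge Cn$. The error is $O((n/|t|)^{2/3})$ in the first family and $O((n/|t|)^{1/2})$ in the other two, with constants independent of $n$. When the number of lumps is comparable to $n^2$, as it always is in the first two families, the solution splits if and only if $|t|/n\to\infty$. In the triangular pattern we also find an explicit parabolic displacement of the lumps from the Yablonskii--Vorob'ev roots. It is small only when $|t|\gg n^4$. Finally, we show that a restriction on the index vector is necessary: for the index vector $(1,n)$, the solution has not split at a time of order $n^3$.
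\end{abstract}

\section{Introduction}

The Kadomtsev--Petviashvili I (KP-I) equation
\begin{equation}\label{KP}
(u_t+6uu_x+u_{xxx})_x-3u_{yy}=0
\end{equation}
describes long, weakly two-dimensional waves in media with positive dispersion, such as shallow water with strong surface tension \cite{KP}. Its basic localized solution is the rational fundamental lump \cite{Manakov}. Lumps with a common asymptotic velocity scatter anomalously, and the solutions that describe this process are called higher-order lumps \cite{GPS,ACTV}. They are labeled by an index vector $\Lambda=(n_1,\dots,n_N)$ and depend on internal parameters.

Yang and Yang \cite{YY} determined the large-time patterns of these solutions for a common vector of internal parameters. For $\Lambda=(1,3,\dots,2N-1)$ they found fundamental lumps at the scaled roots of a Yablonskii--Vorob'ev polynomial, with error $O(|t|^{-1/3})$. For other $\Lambda$ they found lumps at the scaled nonzero roots of a Wronskian--Hermite polynomial, assumed simple, and possibly an inner triangle. Dong, Ling and Zhang \cite{DLZ} obtained the triangular pattern by Darboux transformation. Chakravarty and Zowada \cite{CZ} classified the patterns by integer partitions. Yang and Yang later found concentric rings for generic unequal parameter vectors \cite{YYring}, and patterns related to the third Painlev\'e equation for large parameters \cite{YYP3}. Qiu and Wang \cite{QW} analyzed low-order solutions by a long-wave limit.

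In these results the solution is fixed before the limit is taken. They do not say how long a solution with many lumps takes to develop its pattern, and the regime where both $t$ and $N$ are large is left open in \cite{DLZ}. Large-order asymptotics are known for the polynomials themselves \cite{BM,BB,BM4}. They are also known for fundamental rogue waves of the nonlinear Schr\"odinger equation \cite{BLM}, which give the slice $t=0$ of certain lumps. We are not aware of a result on the lump pattern that is uniform in the order.

Here we prove such a result. It covers the whole triangular case of \cite{YY} and the two families of Wronskian--Hermite patterns that belong to the fourth Painlev\'e equation. The pattern forms on the time scale $|t|\sim n_N$. On this scale, the shift that the other lumps impose on a given lump need not be small, so we do not expand about the polynomial roots. We instead remove this shift exactly with a finite Blaschke product, and we locate the zeros of that product by the argument principle.

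Section 2 contains the solution formulae and two auxiliary lemmas. The results are stated in Sec.~3, compared with the fixed-order predictions in Sec.~4, and proved in Sec.~5. Section 6 is a summary, and the Appendix proves the auxiliary lemmas.

\section{Preliminaries}

\subsection{Higher-order lumps as Gram determinants}

Let $0<n_1<\dots<n_N$ be integers, and put
\[
n=n_N,\qquad \rho=\sum_{i=1}^N n_i-\frac{N(N-1)}2,\qquad z=x-12t+2iy .
\]
We write $[\ka^j]f$ for the $j$-th Taylor coefficient of $f$ at $\ka=0$. Set
\begin{equation}\label{V}
\zeta=2\tanh\frac\ka2,\qquad
V(\ka)=x(e^\ka-1)+iy(e^{2\ka}-1)-4t(e^{3\ka}-1)+\sum_{j=2}^n a_j\ka^j .
\end{equation}
The solutions of \eqref{KP} studied in Theorems 2 and 3 of \cite{YY} are
\begin{equation}\label{sigma}
u=2\partial_x^2\ln\sigma,\qquad
\sigma=\det_{1\le i,j\le N}\Big(\sum_{\nu\ge0}[\ka^{n_i}]\big(e^V(\zeta/2)^\nu\big)\,
\overline{[\ka^{n_j}]\big(e^V(\zeta/2)^\nu\big)}\Big).
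\end{equation}
Indeed, in the notation of Theorem 1 of \cite{YY} with $p=1$, we have $[\ka^{k}](e^V\zeta^\nu)=S_{k-\nu}(\mathbf x^++\nu\mathbf s+\mathbf a)$. The fundamental lump is $U(z)$, where
\[
U(X+2iY)=2\partial_X^2\ln\big(X^2+4Y^2+\tfrac14\big).
\]
Its maximum is $U(0)=16$, and $U(z)=O(|z|^{-2})$.

The functions $(\zeta/2)^\nu$ form an orthonormal basis of the Hardy space $H^2$ of the disc $|\zeta|<2$. Hence $\sigma$ is the Gram determinant of the $N$ functionals $h\mapsto[\ka^{n_i}](e^Vh)$ on $H^2$.

Throughout we fix $M\ge1$ and assume that
\begin{equation}\label{M}
|a_j|\le nM^j,\qquad 2\le j\le n .
\end{equation}
Every individual solution satisfies \eqref{M} for some $M$.

\subsection{Three families of index vectors}

We consider the following index vectors, each with an exponent $d$ and a coefficient $T$.
\begin{enumerate}
\item[I.] $\Lambda=(1,3,\dots,2N-1)$, with $d=3$ and $T=-16t$.
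\item[II.] $\Lambda=\{1,4,\dots,3N_1-2\}\cup\{2,5,\dots,3N_2-1\}$, where $N_1,N_2\ge0$ and $N_1+N_2=N$, with $d=2$ and $T=-12t$.
\item[III.] $\Lambda=(m,m+1,\dots,m+N-1)$, where $m\ge1$, with $d=2$ and $T=-12t$.
\end{enumerate}
The values of $\rho$ are $N(N+1)/2$, $N_1^2+N_2^2-N_1N_2+N_2$ and $mN$, respectively. In cases I and II we have $\rho\ge n^2/12$. Define
\begin{equation}\label{theta}
\Phi_0(\ka)=z\ka+T\ka^d,\qquad
\theta(z)=\det_{1\le i,j\le N}[\ka^{n_i}]\big(\ka^{j-1}e^{\Phi_0}\big).
\end{equation}
The polynomial $\theta$ has degree $\rho$. We denote its roots by $z_j^0=x_j^0+2iy_j^0$.

In case I, the $z_j^0$ are $(12t)^{1/3}$ times the roots of the Yablonskii--Vorob'ev polynomial $Q_N$. This set is invariant under rotation by $2\pi/3$. In cases II and III, the $z_j^0$ are $(-12t)^{1/2}$ times the roots of the Wronskian--Hermite polynomial $W_\Lambda$ of \cite{YY}. Up to scaling, $W_\Lambda$ is then a generalized Okamoto or a generalized Hermite polynomial \cite{NY}. Thus the $z_j^0$ are the leading-order lump positions of \cite{YY}.

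\subsection{Two auxiliary lemmas}

The disc $|\zeta|<2$ corresponds to the strip $|\Im\ka|<\pi/2$. Up to a unimodular constant, a Blaschke product of degree $\nu$ on this disc is
\begin{equation}\label{Bl}
\Theta=\prod_{j=1}^\nu\frac{\sinh\frac12(\ka-b_j)}{\cosh\frac12(\ka-\bar b_j)},\qquad |\Im b_j|<\frac\pi2 .
\end{equation}
Let $\cW$ be the space of functions $f$, holomorphic at $0$, such that $[\ka^{n_i}]f=0$ for all $i$.

\begin{lemma}\label{BU}
For every $(x,y,t)$ there is a Blaschke product $\Theta$ of degree at most $N$ with $e^V\Theta\in\cW$.
\end{lemma}

\begin{lemma}\label{curve}
There is an absolute constant $C$ with the following property. Given $r>0$ and at most three nonzero polynomials of degree at most $2n$, there is a Jordan curve in $r/2<|\ka|<2r$, surrounding $0$, on which each of these polynomials $P$ satisfies
\begin{equation}\label{logder}
\Big|\frac{\ka P'}{P}\Big|\le Cn,\qquad \sum_{P(b)=0}\frac{|\ka|^2}{|\ka-b|^2}\le Cn^2 .
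\end{equation}
\end{lemma}

Zeros are always counted with multiplicity.

\section{Patterns of higher-order lumps, uniformly in the order}

In this section, $C$ and $c$ are positive constants that depend only on $M$. Given points $z_1,\dots,z_\rho$, we write $z_*$ for one that is nearest to $z$.

\subsection{Triangular patterns}

\begin{theorem}\label{T1}
Let $\Lambda=(1,3,\dots,2N-1)$ and $\ep=(n/|t|)^{1/3}$. If $|t|\ge Cn$, there are points $z_1,\dots,z_\rho$ such that
\begin{equation}\label{sep}
|z_j|\le Cn/\ep,\qquad |z_i-z_j|\ge c/\ep\quad(i\ne j),
\end{equation}
and, for all $(x,y)\in\mathbb R^2$,
\begin{equation}\label{err1}
|u(x,y,t)-U(z-z_*)|\le C\ep^2 .
\end{equation}
These points can be labeled so that
\begin{equation}\label{pos1}
|z_j-z_j^0|\le Cn\ep,\qquad
\Big|\Re(z_j-z_j^0)-\frac{(y_j^0)^2}{24t}\Big|\le Cn\ep^2 .
\end{equation}
If $N\ge2$, then also $\max_j|z_j-z_j^0|\ge cn\ep$.
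\end{theorem}

Since $z_j^0$ is odd in $t$, the reversal of the triangle found in \cite{YY} takes the uniform form $z_j(-t)=-z_j(t)+O(n\ep)$. The theorem includes the edges and corners of the triangle.

\subsection{Wronskian--Hermite patterns}

\begin{theorem}\label{T2}
Let $\Lambda$ belong to family II or III, and let $\ep=(n/|t|)^{1/2}$. If $|t|\ge Cn$, there are points $z_1,\dots,z_\rho$ that satisfy \eqref{sep} and $|z_j-z_j^0|\le Cn$, such that for all $(x,y)\in\mathbb R^2$,
\begin{equation}\label{err2}
|u(x,y,t)-U(z-z_*)|\le C\Big(\ep^2+\frac{\ep}{1+|z-z_*|}\Big).
\end{equation}
\end{theorem}

The exchange of the $x$ and $y$ directions now reads $z_j(t)=iz_j(-t)+O(n)$ for $t>0$, with a suitable labeling. Simplicity of the roots of $\theta$ is not assumed in either theorem. It follows from the proof.

\subsection{The splitting time}

Consider a sequence of solutions \eqref{sigma}, each taken at some time $t$. We say that the sequence \emph{splits} if, for each term, one can choose $\rho$ points such that $\min_{i\neq j}|z_i-z_j|\to\infty$ and $\sup_{x,y}|u-U(z-z_*)|\to0$ along the sequence.

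\begin{theorem}\label{T3}
(a) In families I--III, for every real $t$,
\[
|u(x,y,t)|\le \frac{Cn^2}{|z|^2}\qquad\text{when}\quad |z|\ge C\max\big(n,\ n^{1-1/d}|t|^{1/d}\big).
\]
(b) Take a sequence from these families with fixed $M$, with $\rho\ge2$, and with $n^2/\rho$ bounded. It splits if and only if $|t|/n\to\infty$.
\end{theorem}

The ratio $n^2/\rho$ is always bounded in families I and II. In family III it is bounded when $m$ and $N$ are comparable. The next theorem shows that the condition $|t|/n\to\infty$ is not sufficient for arbitrary index vectors.

\begin{theorem}\label{T4}
Let $\Lambda=(1,n)$ with $n$ even, and let all $a_j$ vanish. There are times $t_n\sim 2n^3/(27\pi^2)$ at which this sequence of solutions does not split.
\end{theorem}

\section{Comparison with the fixed-order predictions}

In family I there are two time scales. The lumps separate when $|t|\gg N$. Their largest displacement from the points $z_j^0$ has exact order $n\ep=(n^4/|t|)^{1/3}$, so it becomes small only when $|t|\gg N^4$.

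This determines the error of the approximation in \cite{YY}. Let $N\ge2$ and $|t|\ge Cn^{5/2}$, so that the displacements are much smaller than $c/\ep$. A translation by $\eta$ changes $U$ by an amount comparable to $\min(1,|\eta|)$ in the supremum norm, both on the unit disc and on the plane. By Theorem~\ref{T1}, placing the lumps at the $z_j^0$ therefore gives a maximal error comparable to $\min\big(1,(n^4/|t|)^{1/3}\big)$.

For fixed $N$, the error $O(|t|^{-2/3})$ was stated in the preprint version of \cite{DLZ} and was rejected in \cite{YY} on numerical evidence. Theorem~\ref{T1} proves that $|t|^{-1/3}$ is the exact order for lumps placed at the $z_j^0$. It also proves the bound $O(|t|^{-2/3})$ for lumps placed at the $z_j$.

The displacement in \eqref{pos1} can be checked by hand for $\Lambda=(1,3)$ and $a_j=0$. Here
\[
36\sigma=\big|z^3+48t-\tfrac34z-3iy\big|^2+\tfrac94|z|^4+\tfrac98|z|^2+\tfrac9{64}.
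\]
Let $z_0=x_0+2iy_0$ satisfy $z_0^3=-48t$, and put $z=z_0+Z$ with $Z$ bounded. Then
\[
\frac{4\sigma}{|z|^4\,|1-Z/z_0|^2}=|Z-\eta|^2+\frac14+O(|z_0|^{-2}),\qquad
\eta=\frac1{4z_0}-\frac1{4\bar z_0}+\frac{iy_0}{z_0^2}.
\]
Thus $\Re\eta=y_0^2/(24t)$, in agreement with \eqref{pos1}.

\section{Proofs of the theorems}

\subsection{Notation and choice of scales}

Let $D=\ka\,d/d\ka$. The space $\cW$ is invariant under $D$. In cases I and II it is also invariant under multiplication by holomorphic functions of $\ka^p$, where $p=2$ and $p=3$, respectively.

In case I, multiplication by the exponential of the even part of $V$ acts on the functionals $[\ka^{2i-1}]$ by a unitriangular matrix, so it does not change $\sigma$. In that case we replace $V$ by its odd part from now on:
\begin{equation}\label{Vodd}
V=(x-12t)\sinh\ka+iy\sinh2\ka-16t\sinh^3\ka+a_3\ka^3+a_5\ka^5+\cdots .
\end{equation}
Lemma~\ref{BU} is unaffected.

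The constants are chosen in the following order. First we fix a small number $\delta>0$. The constants implied by $O(\delta)$ are numerical. We put
\[
L=100/\delta^2,\qquad r_i=L^i\ep .
\]
Next comes an integer $J\ge7$, which is fixed in Sec.~\ref{end}. Last, we require $\ep\le\ep_0$, where $\ep_0$ is small in terms of $J$ and $M$. A constant is called \emph{absolute} if it is independent of $J$ and $M$. No constant depends on $\Lambda$, $z$ or $t$. Until Sec.~\ref{last}, we assume at least one of
\[
\text{(A)}\quad |t|\ep^d=n,\qquad\qquad
\text{(B)}\quad |t|\ep^d\le n\ \text{ and }\ |z|\ge C_1n/\ep ,
\]
where $C_1$ is large in terms of $J$.

For $j\le J+9$, we call $\Phi$ \emph{admissible up to $r_j$} if it is holomorphic on $|\ka|\le r_j$ and satisfies there
\begin{equation}\label{adm}
|\Phi'-\Phi_0'|\le\tfrac14\delta|z|+n/\ep .
\end{equation}
We call a radius $r$ \emph{good} for $\Phi$ if one of the monomials $g=z\ka$ and $g=dT\ka^d$ satisfies
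\begin{equation}\label{good}
|D\Phi-g|\le\delta|g|,\qquad |g|\ge n/\delta\qquad\text{on } r/4\le|\ka|\le4r .
\end{equation}
We write $k\in\{1,d\}$ for the degree of $g$.

If $\Phi$ is admissible up to $r_j$, then at most one of $r_1,\dots,r_{j-1}$ fails to be good. Under (B) all of them are good with $k=1$, by the choice of $C_1$. Under (A), on each of these annuli we have $n\le n|\ka|/\ep\le\frac14\delta|dT\ka^d|$. So \eqref{good} holds if the smaller monomial is at most $\delta/2$ times the larger one throughout the annulus. This can fail on only one annulus, because $L>64/\delta^2$.

Let $\Theta$ be a Blaschke product of degree at most $N$. Let $P$ be the monic polynomial whose zeros are those $b_j$ with $|b_j|\le1/2$. Then $e^V\Theta=e^\Phi P$, and each factor of \eqref{Bl} contributes $O(1)$ to $\Phi'$ on $|\ka|\le1/4$. From \eqref{V}, \eqref{M} and \eqref{Vodd} we get
\begin{equation}\label{strong}
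|\Phi'-\Phi_0'|\le C(\ep|z|+n)\qquad\text{on } |\ka|\le r_{J+9}.
\end{equation}
A function that satisfies \eqref{strong} is admissible. It stays admissible when we add a holomorphic function whose derivative is at most $1/(2\ep)$ in modulus.

\subsection{Counting zeros}

In case III, $\widetilde P$ denotes the Taylor polynomial of degree at most $m-1$ of $\Psi=e^\Phi P$. The condition $\Psi\in\cW$ then means $\Psi-\widetilde P=O(\ka^{m+N})$.

\begin{lemma}\label{count}
Let $\Phi$ be admissible up to $r_3$. Let $P\ne0$ be a polynomial of degree at most $N+1$ with $\Psi=e^\Phi P\in\cW$. Then $P$ has at least $N-1$ zeros in $|\ka|<2r_2$, and at least $N$ under (B). In case III with $\deg P\le N$, the polynomial $\widetilde P$ is nonzero and has at most one zero outside that disc.
\end{lemma}

\begin{proof}
Take a good radius $r\in\{r_1,r_2\}$, with $k=1$ under (B). Let $\nu$ be the number of zeros of $P$ in $|\ka|<2r$. At every point of $r/2\le|\ka|\le2r$ where \eqref{logder} holds,
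\begin{equation}\label{Di}
D^i\Psi/\Psi=g^i\,(1+O(\delta)),\qquad i=0,1,2 .
\end{equation}
For $i=1$ this follows from \eqref{good}. For $i=2$ we also use $D(D\Psi/\Psi)=O(|g|+n^2)=O(\delta|g|^2)$, which follows from Cauchy's estimate and \eqref{logder}.

In cases I and II, let $\omega=e^{2\pi i/p}$, and take the curve of Lemma~\ref{curve} for the polynomials $P(\omega^j\ka)$. On this curve
\[
\frac{\det_{0\le i,j<p}(D^i\Psi)(\omega^j\ka)}{\prod_{j}\Psi(\omega^j\ka)}
=g^{p(p-1)/2}\Big(\det_{0\le i,j<p}\omega^{kij}+O(\delta)\Big).
\]
The Vandermonde determinant is nonzero, since $k$ and $p$ are coprime. So the left side has winding number $kp(p-1)/2$.

Let $\Psi_l$ be the part of the Taylor series of $\Psi$ with exponents congruent to $l$ modulo $p$, for $0\le l<p$. It vanishes to order at least $l+pN_l$, where $N_l$ is the number of indices in that class. The numerator is a constant multiple of $\det(D^i\Psi_l)$, so it vanishes at $0$ to order at least $pN+p(p-1)/2$. The denominator has at most $p\nu$ zeros inside the curve. The argument principle gives
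\[
\nu\ge N-(k-1)(p-1)/2 .
\]
The right side is $N$ for $k=1$ and $N-1$ for $k=d$.

Now consider case III. If $\widetilde P=0$, then $P$ vanishes at $0$ to order at least $N+1$, and there is nothing more to prove. Otherwise take the curve for $P$ and $\widetilde P$. On it,
\[
\frac{\widetilde P\,D\Psi-\Psi\,D\widetilde P}{\Psi\widetilde P}=g\,(1+O(\delta)).
\]
The numerator is $O(\ka^{m+N})$ at $0$. If $\tilde\nu$ counts the zeros of $\widetilde P$ in $|\ka|<2r$, we obtain $\nu+\tilde\nu\ge m+N-k$. Since $\tilde\nu\le m-1$, this gives $\nu\ge N+1-k$. If $\nu\le N$, it gives $\tilde\nu\ge m-2$.
\end{proof}

\subsection{The structure of $\cW$ after division by one of its elements}

For a radius $r$, let $\cA$ be the Banach algebra of Laurent series with norm $\|\sum f_j\ka^j\|=\sum|f_j|r^j$. Let $\cA_+$ and $\cA_-$ be its parts with $j\ge0$ and $j<0$. A function holomorphic on $r/2\le|\ka|\le2r$ has norm at most three times its maximum modulus there. If $\Psi=e^\Phi P$ and the zeros of $P$ lie in $|\ka|<r$, we put
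\[
\cX=\cA_+/P,\qquad \cY=\{F\in\cX:\ \Psi F\in\cW\}.
\]
These are closed subspaces of $\cA$. The codimensions of $\cA_+$ and $\cY$ in $\cX$ are $\deg P$ and $N$. We now generate elements of $\cY$ by applying symmetries of $\cW$ to $\Psi$, in the manner of Kac and Schwarz \cite{KS}.

\begin{lemma}\label{basis}
Let $2\le i\le J+5$, and let $\Phi$ be admissible up to $r_{i+4}$. Suppose that $0\ne\Psi=e^\Phi P\in\cW$, that $\deg P\le N$, and that all zeros of $P$ lie in $|\ka|\le2r_i$. Then the following hold for some $r\in\{r_{i+1},r_{i+2},r_{i+3}\}$.

(a) The space $\cY$ contains functions $F_0=1,F_2,F_3,\dots$ with $\|F_j-\ka^j\|=O(\delta)r^j$. In case I, $F_2=\ka^2$.

(b) If $\deg P=N-1$, then $\cY=\{\sum_{j\ne1}f_jF_j:\ \sum|f_j|r^j<\infty\}$. Moreover, for $\alpha\in\mathbb C$, $S\in\cA_-$ and $w\in\cA$,
\begin{equation}\label{key}
\alpha\ka+S+w\in\cY\quad\Longrightarrow\quad r|\alpha|+\|S\|\le4\|w\| .
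\end{equation}
\end{lemma}

\begin{proof}
Choose $r$ good and, in case III, such that $\widetilde P$ has no zero in $r/4\le|\ka|\le4r$. By Lemma~\ref{count}, at most two of the three radii are excluded. The zeros of $P$ lie in $|\ka|<r/4$, so \eqref{logder} and \eqref{Di} hold on all of $r/2\le|\ka|\le2r$.

In cases I and II, every nonnegative $j\ne1$ has the form $j=pl+kq$ with $l\ge0$ and $0\le q<p$. Put $F_j=\ka^jg^{-q}D^q\Psi/\Psi$. This lies in $\cY$, because $\ka^jg^{-q}$ is a constant multiple of $\ka^{pl}$.

In case III, for $j\ge2$, let $B$ be the monomial $\ka^j/g$, and put
\[
F_j=B\Big(\frac{D\Psi}{\Psi}-\frac{D\widetilde P}{\widetilde P}\Big)+\Sigma,\qquad
\Sigma=\sum_{\widetilde P(b)=0,\ |b|<r/4}\frac{bB(b)}{\ka-b}.
\]
The function $A=\Sigma-B\,D\widetilde P/\widetilde P$ is holomorphic on $|\ka|\le4r$. Hence
\[
\Psi F_j=A\Psi+B\,D\Psi=A\widetilde P+B\,D\widetilde P+O(\ka^{m+N})=\widetilde P\,\Sigma+O(\ka^{m+N}).
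\]
Since $\widetilde P\Sigma$ is a polynomial of degree less than $m$, we have $F_j\in\cY$.

In all cases $F_j/\ka^j=1+O(\delta)$ on $r/2\le|\ka|\le2r$, uniformly in $j$. For the term $\Sigma$ this follows from $|B(b)|\le|B(\ka)|$ and $|g|\ge n/\delta$. This proves (a).

For (b), put $F_1=\ka$ and define
\begin{equation}\label{T}
\cT:\cA_+\to\cX,\qquad \cT\ka^j=F_j .
\end{equation}
Then $\|\cT f-f\|=O(\delta)\|f\|$. So $(f,S)\mapsto\cT f+S$ is an isomorphism of $\cA_+\oplus(\cX\cap\cA_-)$ onto $\cX$. The subspace $\{\cT f:[\ka]f=0\}$ lies in $\cY$ and has codimension $\deg P+1=N$. Hence it equals $\cY$.

Finally, let $\alpha\ka+S+w=\cT f$ with $[\ka]f=0$. Comparing the coefficients of $\ka^0,\ka^2,\ka^3,\dots$ gives $\|f\|\le2\|w\|$. Thus $\|\alpha\ka+S\|\le\|w\|+\|\cT f\|\le4\|w\|$.
\end{proof}

When $\deg P=N$, the space $\cY$ has one more direction, and it is close to $\ka$.

\begin{lemma}\label{F1}
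Let $\Phi$ satisfy \eqref{strong}. Let $P$ be monic of degree $N$, with all zeros in $|\ka|\le r_J$ and $e^\Phi P\in\cW$. Apply Lemma~\ref{basis} with $i=J+5$. Then $\cY$ also contains a function $F_1$ with $\|F_1-\ka\|\le\delta r$.
\end{lemma}

\begin{proof}
We claim that every nonzero polynomial $P_1$ of degree at most $N+1$ with $e^\Phi P_1\in\cW$ has at least $N$ zeros in $|\ka|\le r_{J+5}$.

Suppose not. By Lemma~\ref{count}, we may then normalize $P_1=P_0q$, where $P_0$ is monic of degree $N-1$ with zeros in $|\ka|<2r_2$, and where $q(0)=1$, $\deg q\le2$ and $q$ has no zero in $|\ka|\le r_{J+5}$. The function $\Phi+\ln q$ is admissible up to $r_{J+4}$. Apply Lemma~\ref{basis} to $e^{\Phi+\ln q}P_0$ with $i=J$, and write $P/P_0=\ka+c+S$ with $c\in\mathbb C$ and $S\in\cA_-$. The corresponding space $\cY$ contains $(\ka+c+S)/q-c$. By \eqref{key},
\[
r+\|S\|\le4\,\|1/q-1\|\,(r+|c|+\|S\|).
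\]
Since $\|1/q-1\|\le3L^{-2}$, we get $r+\|S\|<|c|$. Then $P/P_0$ has winding number $0$ on $|\ka|=r$. But the argument principle gives the winding number $N-(N-1)=1$. The claim follows.

The polynomials of degree at most $N+1$ with $e^\Phi P_1\in\cW$ form a space of dimension at least two. By the claim, no nonzero element has degree less than $N$, so some element has degree $N+1$. After scaling it and subtracting a multiple of $P$, we have $F_1=P_1/P=\ka+\sum_{j\ge1}c_j\ka^{-j}$.

The claim, applied to $P_1-cP$ for every $c$, shows that $F_1$ is univalent in $|\ka|>r_{J+5}$. Gronwall's area theorem gives $|c_j|\le r_{J+5}^{j+1}$. For $r\ge r_{J+6}$ we obtain $\|F_1-\ka\|\le2r/L^2$.
\end{proof}

\subsection{Lump centers}

Assume (A). We call $z$ a \emph{center} if $e^V\Theta\in\cW$ at $z$ for some Blaschke product $\Theta$ of degree $N-1$. We find the centers by deforming this condition into $\theta(z)=0$.

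Let $P$ be monic of degree $N-1$, with zeros $b_j$ in $|\ka|<r_6$. The Blaschke product with these zeros is a constant multiple of $e^{G_P}P$, where
\[
G_P(\ka)=\sum_j\big[G_1(\ka-b_j)+G_2(\ka-\bar b_j)\big],
\]
\[
G_1(\ka)=\ln\frac{\sinh(\ka/2)}{\ka/2}=\frac{\ka^2}{24}+O(\ka^4),\qquad
G_2(\ka)=-\ln\cosh\frac\ka2=-\frac{\ka^2}8+O(\ka^4).
\]
Let $\varphi$ be a fixed holomorphic function on $|\ka|\le r_6$ with $\varphi(0)=0$ and $|\varphi'|\le1/(2\ep)$. For $(s,s')\in[0,1]^2$, consider the $N$ complex equations
\begin{equation}\label{hom}
e^{\Phi}P\in\cW,\qquad \Phi=\Phi_0+s(V-\Phi_0+G_P)+s'\varphi ,
\end{equation}
in the unknowns $(z,P)$. They are smooth as equations in $2N$ real variables.

\begin{lemma}\label{cont}
The solutions of \eqref{hom} form $\rho$ disjoint smooth graphs over $[0,1]^2$. At $(0,0)$ their $z$-components are $z_1^0,\dots,z_\rho^0$. On each graph,
\begin{equation}\label{speed}
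|z|\le C_1n/\ep,\qquad |\partial_{s'}z|\le C_2\sup|\varphi'|,\qquad |\partial_sz|\le Cn\ep^{d-2},
\end{equation}
where $C_2$ is absolute. In case I, for $s'=0$,
\begin{equation}\label{bend}
\Re\,\partial_sz=\frac{y^2}{24t}+O(n\ep^2).
\end{equation}
\end{lemma}

\begin{proof}
The function $\Phi$ is admissible up to $r_6$. By Lemma~\ref{count}, for every solution the zeros of $P$ lie in $|\ka|<2r_2$, and (B) fails. So $|z|<C_1n/\ep$, and the solution set is compact.

At a solution, apply Lemma~\ref{basis} with $i=2$. The linearized equations say that
\begin{equation}\label{lin}
\dot z\ka+S+w+w_1\in\cY,\qquad S=\dot P/P\in\cA_-,\qquad w=\dot s\,(V-\Phi_0+G_P)+\dot s'\varphi .
\end{equation}
Here $w_1$ comes from the dependence of $s(V-\Phi_0+G_P)$ on $z$ and $P$. The part of $V-\Phi_0$ that depends on $z$ is real-linear in $z$ and vanishes to order $d$ at $\ka=0$. The variation of $\sum_j G_1(\ka-b_j)$ is
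\[
\frac1{2\pi i}\oint_{|\xi|=r}G_1'(\ka-\xi)S(\xi)\,d\xi ,
\]
and the $G_2$ term has a conjugate formula. Since $G_1'$ and $G_2'$ vanish at $0$, we get $\|w_1\|\le C(\ep^d|\dot z|+\ep^2\|S\|)$. For small $\ep$, \eqref{key} now gives
\begin{equation}\label{linb}
r|\dot z|+\|S\|\le8\|w\| .
\end{equation}
In case I, the even elements of $\cA_+$ lie in $\cY$, so $w$ may be replaced by its odd part.

With $w=0$, \eqref{linb} shows that the Jacobian with respect to $(z,P)$ is invertible. By compactness and the implicit function theorem, the solution set is a finite covering of the square. It is therefore a disjoint union of graphs.

At $(0,0)$, we have $\theta(z)=0$ exactly when $e^{\Phi_0}P\in\cW$ for some nonzero $P$ of degree at most $N-1$. By Lemma~\ref{count}, every such $P$ has degree $N-1$, so the monic one is unique. Replace $\ka^{N-1}$ by $P$ in the last column of \eqref{theta} and differentiate. This shows that $\theta'(z)$ is, up to sign, the complex Jacobian of \eqref{hom}. Hence the roots of $\theta$ are simple, and there are $\rho$ graphs.

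We have $\|\varphi\|\le4r\sup|\varphi'|$ and
\[
\|V-\Phi_0+G_P\|\le C\big(|z|\ep^d+|t|\ep^{2d-1}+n\ep^2\big)\le Cn\ep^{d-1}.
\]
Together with \eqref{linb}, these bounds prove \eqref{speed}.

For \eqref{bend}, take $\dot s=1$ and $s'=\dot s'=0$. Put $\beta=\sum b_j$, and write $\equiv$ for equality modulo $\cY+\cA_-$. Error terms refer to the norm of $\cA$. By \eqref{Vodd},
\[
w\equiv\Big(\frac{\bar\beta}4-\frac\beta{12}\Big)\ka+\Big(\frac z6+iy\Big)\ka^3+\frac T2\ka^5+O(n\ep^3).
\]
The functions $D\Psi/\Psi$ and $\ka^2D\Psi/\Psi$ lie in $\cY$. Also $D\Phi=D\Phi_0+O(n\ep^2)$ and $DP/P=N-1+\beta/\ka+\cdots$. Therefore
\[
z\ka+3T\ka^3\equiv O(n\ep^2),\qquad \beta\ka+z\ka^3+3T\ka^5\equiv O(n\ep^4).
\]
Subtract from $w$ the first relation times $iy/(3T)=O(\ep^2)$ and the second times $1/6$. This gives
\[
w\equiv\Big(\frac{\bar\beta-\beta}4-\frac{iyz}{3T}\Big)\ka+O(n\ep^3).
\]
By \eqref{linb}, $w_1=O(n\ep^4)$. So \eqref{lin} and \eqref{key} yield
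\[
\partial_sz=\frac{\beta-\bar\beta}4+\frac{iyz}{3T}+O(n\ep^2).
\]
The real part is \eqref{bend}, since $\Im z=2y$ and $T=-16t$.
\end{proof}

By Lemma~\ref{count}, the centers are exactly the $z$-components of the solutions at $(s,s')=(1,0)$. We denote them by $z_1,\dots,z_\rho$, labeled by their graphs.

\subsection{The local form of the solution}

\begin{lemma}\label{local}
(a) Suppose that $e^V\Theta\in\cW$ at a point $z$, where $\Theta$ has degree $N$ and all its zeros lie in $|\ka|\le r_J$. Then $|u|\le C\ep^2$ at that point.

(b) Assume (A). There is an absolute constant $c_1>0$ such that $|z_i-z_j|>c_1/\ep$ for $i\ne j$, and
\[
|u-U(z-z_j)|\le C\Big(\ep^2+\frac{\ep^{d-1}}{1+|z-z_j|}\Big)\qquad\text{for } |z-z_j|\le c_1/\ep .
\]
\end{lemma}

\begin{proof}
We represent a subspace as the graph of an operator, as in the work of Segal and Wilson \cite{SW}. The base point is $z$ in (a) and $z_j$ in (b). Let $\Psi=e^V\Theta$ at that point. Take $r$ and $\cT$ as in \eqref{T}, using Lemma~\ref{F1} in (a), and Lemma~\ref{basis} with $i=2$ and $F_1=\ka$ in (b). All constants in Steps 1--4 are absolute.

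\emph{Step 1: a factorization of $\sigma$.}
Let $\cS$ be the space of rational functions of $\zeta$ that vanish at infinity and have poles at most at the zeros of $\Theta$, with their multiplicities. Give $\cS$ the $L^2$ inner product of the circle $|\zeta|=2$. Multiplication by $\Theta$ is unitary from $H^2\oplus\cS$ onto $H^2$.

We also have $\cX=\cA_+\oplus\cS$. Let $\Pi_+$ and $\Pi_-$ be the corresponding projections. The first is the Cauchy integral over $|\xi|=r$ with kernel $\zeta'(\xi)/(\zeta(\xi)-\zeta(\ka))$. This kernel differs from $1/(\xi-\ka)$ by a function holomorphic on $|\xi|,|\ka|\le1$. Hence $\|\Pi_\pm\|\le2$.

Every $F\in\cX$ is thus uniquely of the form $F=\cT f+\pi(F)$ with $\pi(F)\in\cS$, and $\pi$ is bounded. Put $\ell(F)=[\ka]f$. By a codimension count, $\cY=\ker\pi$ in (a) and $\cY=\ker\pi\cap\ker\ell$ in (b).

Now move the base point by $(X,Y)$, and put $Z=X+2iY$. This multiplies $e^V$ by
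\[
E=\exp\big(Xv(\ka)+iYv(2\ka)\big)=1+Z\ka+\cdots,
\]
where $v=\sinh\ka$ in case I and $v=e^\ka-1$ otherwise. We allow complex $X$. Put $R=1+|X|+|Y|$ and $\mu=rR$, and assume $\mu\le c_0$ for a small absolute $c_0$. Cauchy's estimate on $|\ka|=1/R$ gives
\begin{equation}\label{E}
|[\ka^l]E^{\pm1}|\le C(|X|+|Y|)R^{l-1}\quad(l\ge1),\qquad \|E^{\pm1}-1\|\le C\mu .
\end{equation}

The operator $\Pi_+E^{-1}\cT$ on $\cA_+$ is close to the identity. So is the operator $\Omega S=\pi(ES)$ on $\cS$, in the norm of $\cA$. For $h\in\cA_+$, define
\[
f_h=(\Pi_+E^{-1}\cT)^{-1}h,\qquad Kh=\Pi_-E^{-1}\cT f_h,\qquad \lambda(h)=[\ka]f_h .
\]
Then $\|Kh\|\le C\|h\|$ and $|\lambda(h)|\le C\|h\|/r$. Since $E(h+Kh)=\cT f_h$, we have for $S\in\cS$
\begin{equation}\label{block}
\pi\big(E(h+S)\big)=\Omega(S-Kh),\qquad \ell\big(E(h+S)\big)=\lambda(h)+\ell\big(E(S-Kh)\big).
\end{equation}

For real $X$, $\sigma$ is the Gram determinant of the functionals $F\mapsto[\ka^{n_i}](\Psi EF)$ on $H^2\oplus\cS$. The functionals $[\ka^{n_i}](\Psi\,\cdot)$ have common kernel $\cY$. So they differ from $\pi$ in (a), and from $(\pi,\ell)$ in (b), by an invertible matrix independent of $E$. Row operations in \eqref{block} and a Schur complement give
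\begin{equation}\label{fact}
\sigma=\text{const}\cdot|\det\Omega|^2\,\det(1+KK^*)\cdot\lambda(1+K^*K)^{-1}\lambda^* .
\end{equation}
Here $K$ and $\lambda$ act on $H^2$, and the last factor is absent in (a). Each factor extends holomorphically in $X$ if adjoints and conjugates are evaluated at $\bar X$.

\emph{Step 2: the first two factors.}
Since $\partial_XE=vE$, \eqref{block} gives
\[
\partial_X\ln\det\Omega=\operatorname{tr}(\Pi_-v|_{\cS})-\operatorname{tr}(K\Pi_+v|_{\cS}).
\]
The first trace is constant. The function $v$ equals $4\zeta/(4-\zeta^2)$ or $2\zeta/(2-\zeta)$, so $\Pi_+v|_{\cS}$ has rank at most two. Also $\|v\|\le Cr$. Hence the second trace is $O(r)$. Cauchy's estimate on a disc of radius comparable to $1/r$ gives $\partial_X^2\ln\det\Omega=O(r^2)$ for $\mu\le c_0/2$.

For $S\in\cS$, the maximum principle applied to $\zeta S$ gives $\|S\|_{L^2}\le Cr\|S\|$. Since $\|(\zeta/2)^l\|\le r^l$, the operator $K:H^2\to\cS$ has Hilbert--Schmidt norm $O(r)$. So $\ln\det(1+KK^*)$ is $O(r^2)$ for complex $X$, and so is its second derivative. This proves (a).

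\emph{Step 3: the last factor.}
In (b), $\cT$ fixes the polynomials of degree less than $d$. Let $f$ be the Taylor polynomial of $Eh$ of degree $d-1$. Then $\Pi_+E^{-1}\cT f=E^{-1}f$, so $\|f_h-f\|\le C\|Eh-f\|$. Using \eqref{E} for $h=1$ and $h=\zeta/2$, and the bound on $\lambda$ for the higher powers, we find
\begin{equation}\label{lam}
\begin{gathered}
\lambda(1)=Z+O\big((|X|+|Y|)\mu^{d-1}\big),\qquad \lambda(\zeta/2)=\tfrac12+O(\mu^{d-1}),\\
\lambda\big((\zeta/2)^l\big)=O(r^{l-1})\quad(l\ge2).
\end{gathered}
\end{equation}
Since $r^2\le\mu^{d-1}$, the last factor of \eqref{fact} equals
\[
X^2+4Y^2+\tfrac14+O(R^2\mu^{d-1}).
\]
On a complex disc of radius $cR$ about a real $X$, the main term has modulus comparable to $R^2$. By Cauchy's estimate, this factor contributes $U(Z)+O(\mu^{d-1}R^{-2})$ to $u$. The error is $O(r^2)$ for $d=3$ and $O(r/R)$ for $d=2$. As $r\le r_5$, the estimate in (b) follows with $c_1=c_0/(8L^5)$.

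\emph{Step 4: separation.}
Let $(z_i,\Theta_1)$ be a solution of \eqref{hom} at $(1,0)$, written in terms of its Blaschke product. Suppose that $Z=z_i-z_j$ satisfies $|Z|\le c_1/\ep$. Put $\chi=\Theta_1/\Theta$, and split it on $|\zeta|=2$ as $\chi=\chi_0+\chi_++\chi_-$ into its mean and its positive and negative Fourier parts. Since $E\chi\in\cY$, \eqref{block} gives
\[
\chi_-=K(\chi_0+\chi_+),\qquad \lambda(\chi_0+\chi_+)=0 .
\]
For $h=1$ we have $\|f_h-1\|\le Cr|Z|$ by \eqref{E}, and so $\|K1\|_{L^2}\le Cr^2|Z|$. As $|\chi_0|\le1$,
\[
\|\chi_-\|_{L^2}\le Cr_5^2|Z|+Cr_5\|\chi_+\|_{L^2}.
\]
On the circle, $1/\chi=\bar\chi$. Exchanging the two centers therefore gives the same inequality with $\chi_+$ and $\chi_-$ exchanged. Hence $\|\chi_\pm\|_{L^2}\le Cr_5^2|Z|$, and $|\chi_0|\ge1/2$ because $|\chi|=1$. Now \eqref{lam} gives
\[
|Z|/4\le|\chi_0\lambda(1)|=|\lambda(\chi_+)|\le Cr_5^2|Z| .
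\]
Thus $Z=0$ and $\chi$ is constant. The two solutions coincide, and so $i=j$.
\end{proof}

\subsection{Proofs of Theorems 1, 2 and 3}\label{end}

\begin{proof}[Proof of Theorems \ref{T1} and \ref{T2}]
Assumption (A) holds, and $|t|\ge Cn$ ensures $\ep\le\ep_0$. Lemmas~\ref{cont} and \ref{local} give \eqref{sep}. Integrating \eqref{speed} in $s$ gives $|z_j-z_j^0|\le Cn\ep^{d-2}$. In case I, $y^2/t$ varies by $O(n\ep^3)$ along this path, so \eqref{bend} gives the second estimate in \eqref{pos1}.

If $|z-z_*|\le c_1/\ep$, then \eqref{err1} and \eqref{err2} follow from Lemma~\ref{local}(b). Suppose that $|z-z_*|>c_1/\ep$. Then $U(z-z_*)=O(\ep^2)$, and we must show that $u=O(\ep^2)$.

Take $\Theta$ from Lemma~\ref{BU}. By Lemma~\ref{count}, it has at least $N-1$ zeros in $|\ka|<2r_2$. Since $z$ is not a center, its degree is $N$. Suppose that it has a zero $b$ with $|b|>r_J$. Let $\varphi$ be the logarithm of the corresponding factor of \eqref{Bl}, normalized by $\varphi(0)=0$. On $|\ka|\le r_6$ we have $|\varphi'|\le C_3/r_J$, with $C_3$ absolute.

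We now fix $J$ so that $C_3L^{-J}\le1/2$ and $C_2C_3L^{-J}\le c_1$. The point $z$ and the other $N-1$ zeros solve \eqref{hom} at $(1,1)$. Following their graph to $(1,0)$, we reach a center within distance $c_1/\ep$ of $z$. This is a contradiction. So all zeros of $\Theta$ lie in $|\ka|\le r_J$, and Lemma~\ref{local}(a) gives $u=O(\ep^2)$.

It remains to prove the lower bound in Theorem~\ref{T1}. By comparing areas, any $\rho\ge2$ points satisfy
\begin{equation}\label{pack}
\max_j|z_j|\ge\tfrac12(\sqrt\rho-1)\min_{i\ne j}|z_i-z_j| .
\end{equation}
With \eqref{sep} and \eqref{pos1}, this gives $\max_j|z_j^0|\ge cn/\ep$. By the threefold symmetry, some root has $|y_j^0|\ge cn/\ep$. For this root $(y_j^0)^2/|24t|\ge cn\ep$, which dominates the error $Cn\ep^2$ in \eqref{pos1}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
For (a), put $\ep=C_1n/|z|$. The lower bound on $|z|$ gives $\ep\le\ep_0$ and (B). By Lemma~\ref{count}, the Blaschke product of Lemma~\ref{BU} has $N$ zeros in $|\ka|<2r_2$. Lemma~\ref{local}(a) gives $|u|\le C\ep^2$.

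In (b), sufficiency follows from Theorems~\ref{T1} and \ref{T2}. Conversely, suppose that the sequence splits and that $|t|/n$ is bounded along a subsequence. By (a), on that subsequence $|u|<1$ outside a disc of radius $O(n)=O(\sqrt\rho)$. At the $\rho$ chosen points $u$ tends uniformly to $16$, so these points eventually lie in the disc. By \eqref{pack}, their minimal distance stays bounded. This is a contradiction.
\end{proof}

\subsection{Proof of Theorem 4}\label{last}

Let $n=2q$, and take the base point $z=0$. There $V=\sum_{j\ge2}T_j\ka^j$ with $T_j=12(1-3^{j-1})t/j!$. In particular, $T_2=-12t$ and $T_3=-16t$. For $\vartheta\in[1,2]$ put
\[
t=\frac{4q^3}{27\vartheta^2},\qquad \omega=\frac{3\vartheta}{4q},
\]
so that $q/T_2=-\omega^2$ and $T_3\omega^3=-\vartheta$. Let $B_k=[\ka^k]\exp(\sum_{j\ge3}T_j\ka^j)$, with $B_k=0$ for $k<0$. Define the real numbers
\[
\gamma_j=\frac{q!}{T_2^q}[\ka^{n-j}]e^V=\sum_{l=0}^q\frac{q!}{(q-l)!\,q^l}(i\omega)^{2l}B_{2l-j}.
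\]

As $q\to\infty$, the series $\sum_kB_k\omega^k\xi^k$ tends to $e^{-\vartheta\xi^3}$ locally uniformly in $\xi$. In particular, $|B_k|\omega^k\le C2^{-k}$. The weights $q!/((q-l)!q^l)$ lie in $[0,1]$ and tend to $1$. By dominated convergence, uniformly in $\vartheta$,
\[
|\gamma_j|\le C\omega^j,\qquad \gamma_0\to\cos\vartheta,\qquad \gamma_3/\omega^3\to\sin\vartheta .
\]
So $\gamma_0$ vanishes at some $\vartheta_n\to\pi/2$, which gives a time $t_n\sim2n^3/(27\pi^2)$. The identity $De^V=(DV)e^V$ gives $n\gamma_0=\sum_jjT_j\gamma_j$. At $t_n$ it yields $\gamma_2=-2\gamma_3+O(\omega^4)$.

Let $E=\exp(X(e^\ka-1)+iY(e^{2\ka}-1))$. At $z=X+2iY$, the two functionals that define $\sigma$ are $[\ka](Eh)$ and $\sum_j\gamma_j[\ka^j](Eh)$, up to a constant factor. Subtract $\gamma_1$ times the first from the second, and divide by $\gamma_3$. We find that a constant multiple of $\sigma$ converges, locally uniformly with all derivatives, to the positive Gram determinant $\sigma_\infty$ of
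\[
h\mapsto[\ka](Eh),\qquad h\mapsto[\ka^3](Eh)-2[\ka^2](Eh).
\]
Its minor on $h=1,\zeta/2$ is $z^3/6$ plus terms of lower degree in $(X,Y)$. All other minors have degree at most two. Hence $\sigma_\infty=|z|^6/36+\cdots$, and $u$ converges locally to a function that behaves like $-12/X^2$ as $X\to\infty$ on $Y=0$.

A local limit of a sequence that splits is either zero or a translate of $U$, and a translate of $U$ behaves like $-4/X^2$. So the sequence does not split. \qed

\section{Summary and Discussion}

For three families of higher-order KP-I lumps, we have described the solution on the whole plane for all $|t|\ge Cn$, with constants independent of the order. This time scale is optimal whenever the number of lumps is comparable to $n^2$. In the triangular family, the lumps are displaced from the Yablonskii--Vorob'ev roots by $y^2/(24t)$ in the $x$ direction, to leading order. With the lumps placed at their true centers, the error improves from $|t|^{-1/3}$ to $|t|^{-2/3}$.

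Several questions remain open. We have not shown that $|t|\gg n$ is necessary in family III when $m/N$ tends to zero or infinity. Our results do not cover general index vectors, and Theorem~\ref{T4} shows that a splitting time valid for all of them must grow at least like $n^3$. We have not treated the unequal parameter vectors of \cite{YYring}. Finally, for $|t|$ of order $n$ or smaller, Theorem~\ref{T3} confines the wave to a disc of radius $O(n)$, but it does not describe the strongly interacting lumps inside that disc.

\section*{Appendix}

\begin{proof}[Proof of Lemma \ref{BU}]
The argument is that of Fisher and Micchelli \cite{FM}. By the Carath\'eodory--Fej\'er theorem, for each $c\in\mathbb C^{N+1}\setminus\{0\}$ there is a unique holomorphic function of least supremum norm on the disc whose first $N+1$ Taylor coefficients are $c$. It is a positive multiple of a Blaschke product $\Theta_c$ of degree at most $N$.

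The least norm is a norm on $\mathbb C^{N+1}$, so it is continuous in $c$. By uniqueness and Montel's theorem, $c\mapsto\Theta_c$ is odd and continuous for locally uniform convergence. Thus $c\mapsto\big([\ka^{n_i}](e^V\Theta_c)\big)_i$ is an odd continuous map from the sphere $S^{2N+1}$ to $\mathbb C^N$. By the Borsuk--Ulam theorem, it has a zero.
\end{proof}

\begin{proof}[Proof of Lemma \ref{curve}]
We select the curve by means of the analytic capacity $\gamma$, a device also used by Eremenko and Zhang \cite{EZ}. We need four known facts, all with absolute constants.
\begin{enumerate}
\item If $\deg P=\nu$, then $\gamma\{|P'/P|>\tau\}\le C\nu/\tau$. This is Tolsa's weak-type estimate for the Cauchy transform of a positive measure, applied to the zero-counting measure of $P$; see \cite[Proposition 2.1]{T02} together with \cite[Theorem 1.1]{T03}.
\item If a compact set $\mathcal E$ is a countable union of Borel sets $\mathcal E_i$, then $\gamma(\mathcal E)\le C\sum\gamma(\mathcal E_i)$ \cite[Theorem 1.4]{T03}.
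\item The capacity of a disc is its radius, and the capacity of a continuum is at least a quarter of its diameter.
\item (Cartan's lemma.) Given $\nu$ points and $h>0$, there are discs with total radius at most $2h$, outside which the $j$-th nearest point is at distance at least $jh/\nu$ for every $j$. Outside these discs, $\sum|\ka-b|^{-2}\le2\nu^2/h^2$.
\end{enumerate}
Let $\mathcal E$ be the compact set of points in $r/2\le|\ka|\le2r$ where one of the given polynomials vanishes, or has $|P'/P|\ge\tau$, or has $\sum_{P(b)=0}|\ka-b|^{-2}\ge\tau^2$. The four facts give $\gamma(\mathcal E)\le Cn/\tau$.

Take $\tau=C'n/r$ with $C'$ so large that $\gamma(\mathcal E)<r/4$. Every component of $\mathcal E$ then has diameter less than $r$, so none joins the two boundary circles. Hence the union of $\mathcal E$ and these circles splits into two disjoint compact sets, each containing one circle. There is therefore a polygonal Jordan curve that avoids both sets and separates the circles. On this curve \eqref{logder} holds.
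\end{proof}

\end{document}
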